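\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{\bf Simultaneous blow-up for a complex valued semilinear heat equation by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Nouaili and Zaag: the complex heat equation $\pa_t u=\Delta u+u^2$ has a solution whose real and imaginary parts blow up together at a single point, with explicit asymptotics and an explicit final profile. Dividing the error by the square of the profile removes the potential from the linearized equation. The solution is then the fixed point of one contraction in a weighted space, and its final profile is read off from Duhamel's formula. No cut-off, modulation or index theory is needed.
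\end{abstract}

\section{Introduction}

We study finite time blow-up for the equation
\begin{equation}\label{eq}
\pa_t u=\Delta u+u^2,\qquad u(t):\R^N\to\C .
\end{equation}
In terms of $v=\operatorname{Re}u$ and $\tilde v=\Ima u$, it is the system
\begin{equation}\label{sys}
\pa_t v=\Delta v+v^2-\tilde v^2,\qquad \pa_t\tilde v=\Delta\tilde v+2v\tilde v .
\end{equation}
One reason for its interest is its link with the viscous Constantin--Lax--Majda model of vorticity; see \cite{GNSY13} and the references there.

Bounded initial data generate a unique solution on a maximal interval $[0,T)$. If $T$ is finite, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$, and $u$ is said to blow up at time $T$. A blow-up point is a point $x_0$ such that $u$ is unbounded in every neighborhood of $(x_0,T)$.

\medskip

For real solutions, much is known. Herrero and Vel\'azquez \cite{HV93} classified the blow-up behaviors of positive solutions in one dimension. The least flat one is
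\begin{equation}\label{deff}
(T-t)u(x,t)\approx f\left(\frac{x}{\sqrt{(T-t)|\log(T-t)|}}\right),\qquad f(z)=\frac{8}{8+|z|^2}.
\end{equation}
Bricmont and Kupiainen \cite{BK94} constructed solutions obeying \eqref{deff}. Merle and Zaag \cite{MZ97} simplified the construction and proved its stability. Two shorter approaches appeared later. Souplet \cite{Sou19} treats radial decreasing solutions, using the maximum principle. Hou, Nguyen and Wang \cite{HNW24} use modulation and weighted energy estimates on $2N+10$ derivatives, a method extended to the Ginzburg--Landau equation in \cite{CHNW24}.

\medskip

For non-real solutions, neither a comparison principle nor a variational structure is available. Guo, Ninomiya, Shimojo and Yanagida \cite{GNSY13} found conditions under which $v$ and $\tilde v$ do, or do not, blow up together. The first non-real solution with a known profile was constructed by Nouaili and Zaag \cite{NZ15}. Harada \cite{Har16} then classified a family of behaviors in one dimension, and Duong \cite{Duo19} constructed solutions whose imaginary part has a profile valid on all of $\R^N$. Both constructions follow the method of \cite{BK94,MZ97}.

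\medskip

Our purpose is to prove the theorem of \cite{NZ15} by a much more elementary argument, which gives it in the following form.

\begin{theorem}[A blow-up solution for equation \eqref{eq} and its profile]\label{thm}
Let $N\ge1$ and $(C_1,\dots,C_N)\in\R^N$. For every small enough $T>0$, equation \eqref{eq} has a solution $u=v+i\tilde v$ in $\R^N\times[0,T)$ with the following properties.\\
(i) It blows up at time $T$, and the origin is its only blow-up point.\\
(ii) For all $t\in[0,T)$,
\[
\left\|(T-t)u(\cdot,t)-f\left(\frac{\cdot}{\sqrt{(T-t)|\log(T-t)|}}\right)\right\|_{L^\infty}\le C\,\frac{\log|\log(T-t)|}{|\log(T-t)|}.
\]
(iii) For all $K>0$ and $t\in[0,T)$,
\[
\sup_{|x|\le K\sqrt{T-t}}\left|(T-t)\tilde v(x,t)-\frac{1}{|\log(T-t)|^2}\sum_{j=1}^N C_j\left(\frac{x_j^2}{T-t}-2\right)\right|\le\frac{C(K)}{|\log(T-t)|^{9/4}}.
\]
(iv) As $t\to T$, $u(t)$ converges to a function $u^*$, uniformly outside each neighborhood of the origin, and
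\[
u^*(x)\sim\frac{16\,|\log|x||}{|x|^2}\quad\mbox{as }x\to0.
\]
\end{theorem}

\noindent\textbf{Remarks:}

\medskip

1) Any choice $(C_1,\dots,C_N)\neq0$ yields Theorem 1 of \cite{NZ15}. There, the bound in (ii) is $C/\sqrt{|\log(T-t)|}$, the exponent in (iii) is some $\alpha$ slightly larger than $2$, and the nonzero vector $(C_1,\dots,C_N)$ is produced by the proof rather than prescribed. For such a vector, (ii) and (iii) show that $v$ and $\tilde v$ both blow up at the origin.

\medskip

2) When $(C_1,\dots,C_N)=0$, our solution is real, so the existence result of \cite{BK94,MZ97} for the quadratic nonlinearity is included. We do not address stability, nor the global profile of $\tilde v$ obtained in \cite{Duo19}.

\bigskip

In \cite{NZ15}, the equation is linearized in similarity variables around an approximate profile. This produces an operator $\Lg+V$, where $\Lg$ is the Hermite operator and the potential $V$ is small near the origin but not at infinity. Both parts of the error are split into five components by means of a cut-off. These are controlled through the estimates of \cite{BK94,MZ97} on the fundamental solution of $\Lg+V$, and a degree argument selects the initial data. Items (i) and (iv) then require the no-blow-up criterion of Giga and Kohn \cite{GK89} and a localization argument from \cite{Zaa98}. We replace all this by two steps.
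\begin{itemize}
\item We write the rescaled solution as $\varphi+s^{-2}\varphi^2q$, where $\varphi$ is an approximate profile. The equation for $q$ is a small perturbation of $\pa_sq=\Lg q$ on the whole space. We solve it by one contraction, with the weight $(1+|y|)^{5/2}$.
\item Since $5/2<3$, the resulting bound makes $u^2$ integrable in time away from the origin. One application of Duhamel's formula then gives both (i) and (iv).
\end{itemize}

Several ingredients have earlier sources. Factoring a power of the profile out of the error is the device used for the \emph{flat} profiles in Section 4 of \cite{BK94} and by Duong, Nouaili and Zaag \cite{DNZ22}, in both cases together with a topological argument. The shapes of our $\varphi$ and of the factor $\varphi^2$ also appear in the asymptotics of \cite{Har16}. The decay estimate \eqref{decay} below is a variant of one in \cite{BK94}, and our integral equation is of the classical Lyapunov--Perron type. What we add is that this device works for the logarithmic profile as well, thanks to the cancellation \eqref{cancel}, and that a single weight then gives the whole theorem. Apart from Banach's fixed point theorem, we use only textbook facts on Hermite polynomials and on the heat equation.

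\medskip

Section \ref{sec2} derives the equation for $q$, Section \ref{sec3} solves it, and Section \ref{sec4} deduces Theorem \ref{thm}.

\section{Formulation of the problem}\label{sec2}

We write $\jb y=(1+|y|^2)^{1/2}$ and $s_0=-\log T$, and we always assume $s\ge s_0\ge\max(N,3)$. Unless otherwise indicated, $C$ denotes a constant depending only on $N$ and $C_1,\dots,C_N$. No constant depends on $s_0$.

In the similarity variables
\begin{equation}\label{simvar}
w(y,s)=(T-t)u(x,t),\qquad y=\frac{x}{\sqrt{T-t}},\qquad s=-\log(T-t),
\end{equation}
equation \eqref{eq} becomes
\begin{equation}\label{eqw}
\pa_sw=\Delta w-\tfrac12\,y\cdot\nabla w-w+w^2 .
\end{equation}
We look for a complex valued solution of the form
\begin{equation}\label{ansatz}
w=\varphi+\frac{\varphi^2}{s^2}\,q,\qquad\mbox{where}\quad \varphi=\frac1{1+\psi},\quad \psi=\frac{|y|^2-2N}{8s}+\frac{N}{4s^2}.
\end{equation}
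Since $s\ge N$, we have $1+\psi\ge\frac34+\frac{|y|^2}{8s}$. Also $|\psi|\le C\jb y^2/s$ and $1-\varphi=\varphi\psi$. Therefore
\begin{equation}\label{phi}
0<\varphi\le\frac{8s}{s+|y|^2},\qquad |1-\varphi|\le\frac{C\jb y^2}{s+|y|^2}.
\end{equation}

\begin{lemma}[Equation for $q$]\label{lemeq}
Let $q$ and $\nabla q$ be continuous. In the sense of distributions, $w$ solves \eqref{eqw} if and only if
\begin{equation}\label{eqq}
\pa_sq=\Lg q+G(q)+R,
\end{equation}
where
\begin{gather*}
\Lg=\Delta-\tfrac12\,y\cdot\nabla+1,\qquad
G(q)=\frac1s\big(2q-\varphi\,y\cdot\nabla q\big)+\frac1{s^2}\big(Wq+\varphi^2q^2\big),\\
R=\frac{|y|^2}{8}(\varphi-1)-\frac{N}{2s},\qquad W=2\varphi R+\frac{|y|^2}{8}\varphi^2 .
\end{gather*}
\end{lemma}
\textit{Proof}: Put $D=\pa_s-\Delta+\frac12y\cdot\nabla$ and $\mu=\varphi^2/s^2$. Equation \eqref{eqw} reads $Dw=w^2-w$, and $D(ab)=aDb+bDa-2\nabla a\cdot\nabla b$ for smooth $a$. From
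\[
\nabla\psi=\frac y{4s},\qquad D\psi=\psi-\frac{|y|^2}{8s^2}-\frac N{2s^3},\qquad \varphi\psi=1-\varphi,
\]
we get
\[
D\varphi=-\varphi^2D\psi-2\varphi^3|\nabla\psi|^2=\varphi^2-\varphi-\mu R,
\]
and then
\[
\frac{\nabla\mu}\mu=-\frac{\varphi y}{2s},\qquad
\frac{D\mu}\mu=-\frac2s+\frac{2D\varphi}\varphi-\frac{2|\nabla\varphi|^2}{\varphi^2}=-\frac2s+2\varphi-2-\frac W{s^2}.
\]
Hence, for $w=\varphi+\mu q$,
\begin{align*}
\frac{Dw-w^2+w}{\mu}&=-R+Dq+\Big(\frac{D\mu}\mu-2\varphi+1\Big)q-2\frac{\nabla\mu}\mu\cdot\nabla q-\mu q^2\\
&=(D-1)q-G(q)-R.
\end{align*}
Since $D-1=\pa_s-\Lg$, the lemma follows. $\blacksquare$

\bigskip

We shall use the following standard facts about $\Lg$.
\begin{itemize}
\item Let $\rho(y)=(4\pi)^{-N/2}e^{-|y|^2/4}$. The operator $\Lg$ is self-adjoint in $L^2(\rho\,dy)$, with eigenvalues $1-\frac k2$, $k=0,1,2,\dots$ Its eigenfunctions are Hermite polynomials. For $k=0,1,2$, the eigenspaces are spanned respectively by $1$, by the $y_j$, and by the $y_jy_l-2\delta_{jl}$. We call $P_0,P_1,P_2$ the orthogonal projections on these three spaces, and set $P_-=I-P_0-P_1-P_2$.
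\item The semigroup of $\Lg$ commutes with these projections and is given by Mehler's formula
\begin{equation}\label{mehler}
(e^{\tau\Lg}g)(y)=e^\tau\big(e^{(1-e^{-\tau})\Delta}g\big)(e^{-\tau/2}y).
\end{equation}
\end{itemize}
Finally, let $\gamma\in\R$, $j\ge0$ and $0<h\le1$. Inserting the inequality $\jb{a+b}^\gamma\le2^{|\gamma|/2}\jb a^\gamma\jb b^{|\gamma|}$ in the Gaussian convolution, we see that
\begin{equation}\label{heat}
|g|\le\jb\cdot^\gamma\quad\Longrightarrow\quad|\nabla^je^{h\Delta}g|\le C(\gamma,j)\,h^{-j/2}\jb\cdot^\gamma .
\end{equation}

\section{The construction in selfsimilar variables}\label{sec3}

In this section we solve \eqref{eqq} on $\R^N\times[s_0,\infty)$. The first subsection contains the fixed point argument. It relies on two lemmas, which are proved in the second and third subsections.

\subsection{The proof without the estimates}

For a function $g$ on $\R^N$, set
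\[
\|g\|_0=\sup_{y\in\R^N}\frac{|g(y)|}{\jb y^{5/2}},\qquad\|g\|_1=\|g\|_0+\|\nabla g\|_0 .
\]
For $k=0,1,2$, the function $P_kg$ is a polynomial of degree at most $2$, whose coefficients are integrals of $g\rho$ against such polynomials. Hence
\begin{equation}\label{proj}
\sup_y\frac{|P_kg(y)|}{\jb y^2}+\|P_kg\|_1\le C\int|g|\jb y^2\rho\,dy\le C\|g\|_0 .
\end{equation}

\begin{definition}[The function space]
Let $X$ be the Banach space of functions $q:\R^N\times[s_0,\infty)\to\C$ such that $q$ and $\nabla q$ are continuous and
\[
\|q\|_X=\sup_{s\ge s_0}\left(\frac{\|q(s)\|_1}{\log s}+s^{1/4}\|q(s)-P_2q(s)\|_1\right)<\infty .
\]
\end{definition}

Thus the null mode $P_2q$ may grow logarithmically, while the rest of $q$ must decay. We introduce
\[
H(y)=\sum_{j=1}^NC_j(y_j^2-2),
\]
which belongs to the range of $P_2$, that is, to the kernel of $\Lg$.

\begin{prop}[Existence of a solution of \eqref{eqq}]\label{main}
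If $s_0$ is large enough, then \eqref{eqq} has a solution $q\in X$ in the sense of distributions, such that
\begin{equation}\label{concl}
\|q\|_X\le C\qquad\mbox{and}\qquad\|\Ima q(s)-H\|_1\le Cs^{-1/4}\quad\mbox{for all }s\ge s_0.
\end{equation}
\end{prop}

To invert $\pa_s-\Lg$ off the null mode, we integrate the negative modes forward in time and the two expanding modes backward from infinity:
\begin{equation}\label{defS}
(\Sg F)(s)=\int_{s_0}^se^{(s-\sigma)\Lg}P_-F(\sigma)\,d\sigma-\sum_{k=0}^1\int_s^\infty e^{(1-\frac k2)(s-\sigma)}P_kF(\sigma)\,d\sigma .
\end{equation}
All integrals are taken pointwise in $y$.

\begin{lemma}[The linear problem]\label{lemlin}
Let $F$ be continuous on $\R^N\times[s_0,\infty)$, with $\|F(s)\|_0\le Ms^{-1/4}$. Then $\Sg F$ and $\nabla\Sg F$ are continuous, and
\[
(\pa_s-\Lg)\Sg F=F-P_2F,\qquad P_2\Sg F=0,\qquad\|\Sg F(s)\|_1\le CMs^{-1/4}.
\]
\end{lemma}

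\begin{lemma}[The source and the perturbation]\label{lemG}
For all $s\ge s_0$:\\
(i) $\|R(s)\|_0\le Cs^{-1/4}$ and $\|P_2R(s)\|_1\le Cs^{-1}$.\\
(ii) If $\|q\|_X\le A$ and $\|q'\|_X\le A$, then
\begin{align}
\|(G(q)-G(q'))(s)\|_0&\le C(A)\,s^{-1/2}\log s\,\|q-q'\|_X,\label{G1}\\
\|P_2(G(q)-G(q'))(s)\|_1&\le C(A)\,s^{-5/4}\,\|q-q'\|_X.\label{G2}
\end{align}
\end{lemma}

\noindent\textit{Proof of Proposition \ref{main}}: For $q\in X$, define
\begin{equation}\label{defPhi}
\Phi(q)(s)=iH+\int_{s_0}^sP_2R\,d\sigma-\int_s^\infty P_2G(q)\,d\sigma+\Sg\big(G(q)+R\big)(s).
\end{equation}
Since $G(0)=0$, the two lemmas show that $\Phi(q)$ is well defined and belongs to $X$. The first three terms make up $P_2\Phi(q)$ and are annihilated by $\Lg$. Hence
\[
(\pa_s-\Lg)\Phi(q)=G(q)+R,
\]
and every fixed point of $\Phi$ solves \eqref{eqq}.

By Lemma \ref{lemlin} and Lemma \ref{lemG}(i),
\[
\|P_2\Phi(0)(s)\|_1\le C\log s,\qquad\|(I-P_2)\Phi(0)(s)\|_1\le Cs^{-1/4}.
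\]
So $\|\Phi(0)\|_X\le A/2$ for some $A$ independent of $s_0$, which we now fix.

Let $q,q'$ lie in the closed ball of radius $A$ in $X$. We have $s^{-1/2}\log s\le8s_0^{-1/8}s^{-1/4}$, so \eqref{G1} and Lemma \ref{lemlin} give
\[
\|(I-P_2)(\Phi(q)-\Phi(q'))(s)\|_1\le Cs_0^{-1/8}s^{-1/4}\|q-q'\|_X,
\]
while \eqref{G2} gives
\[
\|P_2(\Phi(q)-\Phi(q'))(s)\|_1\le Cs^{-1/4}\|q-q'\|_X .
\]
Therefore $\|\Phi(q)-\Phi(q')\|_X\le Cs_0^{-1/8}\|q-q'\|_X$. For large $s_0$ the factor $Cs_0^{-1/8}$ is at most $\frac12$. Then $\Phi$ maps the ball into itself and has a fixed point $q$ there.

In \eqref{defPhi}, the second term is real because $R$ is real. The last two terms are $O(s^{-1/4})$ in the norm $\|\cdot\|_1$, by the two lemmas. Taking imaginary parts, we obtain \eqref{concl}. $\blacksquare$

\subsection{The linear problem}

\textit{Proof of Lemma \ref{lemlin}}: We first show that, for $\tau>0$,
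\begin{equation}\label{decay}
\|e^{\tau\Lg}P_-g\|_1\le C(1+\tau^{-1/2})\,e^{-\tau/4}\|g\|_0 .
\end{equation}
By \eqref{proj}, we may assume that $g=P_-g$ and $\|g\|_0\le1$. For $\tau\le1$, the estimate follows from \eqref{mehler} and \eqref{heat}.

For $\tau\ge1$, consider
\[
U(x,h)=(e^{(1-h)\Delta}g)(x),\qquad0\le h\le\tfrac12 .
\]
Since $\pa_hU=-\Delta U$, \eqref{heat} shows that $U$ and each of its derivatives in $(x,h)$ are $O(\jb x^{5/2})$. Now $\rho$ is the heat kernel at time $1$, and $\pa^\beta\rho$ is $\rho$ times a polynomial of degree $|\beta|$. As $g$ is orthogonal to the polynomials of degree at most $2$,
\[
\pa_x^\beta U(0,0)=\int(\pa^\beta\rho)(-y)\,g(y)\,dy=0\qquad\mbox{for }|\beta|\le2 .
\]
In particular $\pa_hU(0,0)=0$. For $|x|\le1$, Taylor's formula gives
\[
|U|\le C(|x|^3+h|x|+h^2),\qquad|\nabla U|\le C(|x|^2+h).
\]
Combining this with the bound $O(\jb x^{5/2})$ for $|x|\ge1$, we get
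\[
|U(x,h)|+\sqrt h\,|\nabla U(x,h)|\le C\big(|x|+\sqrt h\big)^{5/2}\qquad\mbox{for all }x\in\R^N .
\]
With $\varepsilon=e^{-\tau/2}$, formula \eqref{mehler} reads $(e^{\tau\Lg}g)(y)=\varepsilon^{-2}U(\varepsilon y,\varepsilon^2)$. Thus $\|e^{\tau\Lg}g\|_1\le C\varepsilon^{1/2}$, which proves \eqref{decay}.

We turn to \eqref{defS}. For $1\le\sigma\le s$ we have $s\le\sigma(1+s-\sigma)$. By \eqref{decay} and \eqref{proj},
\[
\|\Sg F(s)\|_1\le CMs^{-1/4}\int_0^\infty\Big[(1+\tau^{-1/2})(1+\tau)^{1/4}e^{-\tau/4}+e^{-\tau/2}\Big]d\tau\le CMs^{-1/4}.
\]
The same bounds give the continuity of $\Sg F$ and $\nabla\Sg F$, by dominated convergence in the variable $\tau=|s-\sigma|$. Each integrand in \eqref{defS} is annihilated by $P_2$. Finally, the first term in \eqref{defS} is Duhamel's formula for the source $P_-F$, and direct differentiation shows that $\pa_s-\Lg$ maps the remaining terms to $P_0F+P_1F$. $\blacksquare$

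\subsection{The source and the perturbation}

\textit{Proof of Lemma \ref{lemG}}: We use repeatedly that
\[
\max(s,\jb y^2)\le s+|y|^2\le s\jb y^2 .
\]

(i) By \eqref{phi},
\begin{equation}\label{boundR}
|R|\le\frac{C\jb y^4}{s+|y|^2}.
\end{equation}
The denominator is at least $s^{1/4}\jb y^{3/2}$, which gives the first estimate. It is also at least $s$, which gives the second one through \eqref{proj}.

\medskip

(ii) Let $d=q-q'$. Then
\begin{equation}\label{diff}
G(q)-G(q')=\frac1s\big(2d-\varphi\,y\cdot\nabla d\big)+\frac1{s^2}\big(W+\varphi^2(q+q')\big)d .
\end{equation}
From \eqref{phi} and \eqref{boundR},
\[
\varphi|y|\le4\sqrt s,\qquad|W|\le C\varphi\jb y^2\le C\min(s,\jb y^2),\qquad\varphi^2\jb y^{5/2}\le64\,s^{5/4}.
\]
Since $|q+q'|\le2A\jb y^{5/2}\log s$, it follows that
\[
\|G(q)-G(q')\|_0\le C\big(s^{-1/2}+As^{-3/4}\log s\big)\|d(s)\|_1 .
\]
As $\|d(s)\|_1\le\|d\|_X\log s$, this proves \eqref{G1}.

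For \eqref{G2}, we rewrite \eqref{diff} as
\[
G(q)-G(q')=\frac1s(2-y\cdot\nabla)P_2d+\frac1s(2-y\cdot\nabla)(d-P_2d)+E,
\]
where
\[
E=\frac{1-\varphi}s\,y\cdot\nabla d+\frac1{s^2}\big(W+\varphi^2(q+q')\big)d .
\]
The first term is annihilated by $P_2$, because
\begin{equation}\label{cancel}
(2-y\cdot\nabla)(y_jy_l-2\delta_{jl})=-4\delta_{jl}
\end{equation}
is a constant. (This is the reason for the factor $s^{-2}$ in \eqref{ansatz}.) The second term is bounded by $Cs^{-5/4}\jb y^{7/2}\|d\|_X$, by the definition of $X$. Since $|1-\varphi|\le C\jb y^2/s$ and $|W|\le C\jb y^2$, we also have
\[
|E|\le C(A)\,s^{-2}(\log s)^2\jb y^6\|d\|_X .
\]
Integrating these two bounds against $\jb y^2\rho$ and using \eqref{proj}, we obtain \eqref{G2}. $\blacksquare$

\section{Asymptotics of $u(t)$}\label{sec4}

We now prove Theorem \ref{thm}, starting with (ii) and (iii). Let $T=e^{-s_0}$ be small enough for Proposition \ref{main} to apply. Let $q$ be the solution it provides, and define $w$ and $u$ by \eqref{ansatz} and \eqref{simvar}.

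\medskip

\noindent(ii) Put $z=y/\sqrt s$, so that $\jb y^2\le s\jb z^2$. By \eqref{concl} and \eqref{proj},
\[
|q|\le|P_2q|+|q-P_2q|\le C\big(\jb y^2\log s+s^{-1/4}\jb y^{5/2}\big)\le C\jb z^{5/2}s\log s .
\]
Both $\varphi$ and $f(z)$ are at most $8\jb z^{-2}$, and $|1/\varphi-1/f(z)|\le N/(4s)$. Hence $|\varphi-f(z)|\le Cs^{-1}\jb z^{-4}$, and \eqref{ansatz} yields
\begin{equation}\label{weighted}
|w(y,s)-f(z)|\le C\,\frac{\log s}s\,\jb z^{-3/2}.
\end{equation}
This is (ii), with additional decay in $z$.

In particular, $u$ is continuous and bounded on $\R^N\times[0,T']$ for each $T'<T$. By Lemma \ref{lemeq}, it solves \eqref{eq} in the sense of distributions. Uniqueness of bounded solutions of the linear heat equation then gives Duhamel's formula
\begin{equation}\label{duhamel}
u(t)=e^{(t-t_1)\Delta}u(t_1)+\int_{t_1}^te^{(t-t')\Delta}\big(u(t')^2\big)\,dt',\qquad0\le t_1\le t<T .
\end{equation}
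Thus $u$ is the solution of the Cauchy problem with data $u(0)\in L^\infty$, and it is smooth for $t>0$ by parabolic regularity.

\medskip

\noindent(iii) Since $\varphi$ is real, $(T-t)\tilde v=s^{-2}\varphi^2\Ima q$. For $|y|\le K$, we have $\varphi^2=1+O(s^{-1})$ by \eqref{phi}, and $\Ima q=H+O(s^{-1/4})$ by \eqref{concl}. Hence
\[
|(T-t)\tilde v-s^{-2}H(y)|\le C(K)s^{-9/4},
\]
which is (iii).

\medskip

\noindent(i) For $0<\theta\le T$, let $\lambda=\sqrt{\theta|\log\theta|}$. By \eqref{weighted},
\[
|u(x,T-\theta)|^2\le C\theta^{-2}\jb{x/\lambda}^{-3}.
\]
If $0<h\le\theta$, then $h/\lambda^2\le1$. Applying \eqref{heat} with $\gamma=-3$ in the variable $x/\lambda$, we get, for $x\neq0$,
\[
\big|e^{h\Delta}\big(u(T-\theta)^2\big)(x)\big|\le C\theta^{-2}\lambda^3|x|^{-3}=C\theta^{-1/2}|\log\theta|^{3/2}|x|^{-3}.
\]
The right-hand side is integrable at $\theta=0$. We insert this bound in \eqref{duhamel}, noting that $t-t'\le T-t'$. For $x\ne0$, $0<\theta\le T$ and $T-\theta\le t<T$, the result is
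\begin{equation}\label{key}
\big|u(x,t)-\big(e^{(t-T+\theta)\Delta}u(T-\theta)\big)(x)\big|\le C\theta^{1/2}|\log\theta|^{3/2}|x|^{-3}.
\end{equation}
With $\theta=T$, this gives $|u(x,t)|\le\|u(0)\|_{L^\infty}+C|x|^{-3}$, so no $x\neq0$ is a blow-up point. On the other hand, $(T-t)u(0,t)\to1$ by (ii). This proves (i).

\medskip

\noindent(iv) For fixed $\theta$, the heat flow term in \eqref{key} converges uniformly to $e^{\theta\Delta}u(T-\theta)$ as $t\to T$. For each $\delta>0$, the right-hand side of \eqref{key} tends to $0$ with $\theta$, uniformly in $|x|\ge\delta$. By Cauchy's criterion, $u(t)$ converges uniformly on each set $\{|x|\ge\delta\}$ to a limit $u^*$.

Now write $s=|\log\theta|$ and $z=x/\sqrt{\theta s}$. Letting $t\to T$ in \eqref{key} and multiplying by $\theta$, we find
\[
\big|\theta u^*(x)-\theta\big(e^{\theta\Delta}u(T-\theta)\big)(x)\big|\le C|z|^{-3}.
\]
By (ii) and scaling, $\theta\big(e^{\theta\Delta}u(T-\theta)\big)(x)$ differs from $(e^{s^{-1}\Delta}f)(z)$ by at most $Cs^{-1}\log s$. Moreover $\|e^{s^{-1}\Delta}f-f\|_{L^\infty}\le s^{-1}\|\Delta f\|_{L^\infty}$. Therefore
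\begin{equation}\label{final}
|\theta u^*(x)-f(z)|\le C\Big(\frac{\log s}s+|z|^{-3}\Big)\qquad\mbox{for all }x\ne0,\ 0<\theta\le T .
\end{equation}
Given a small $x\neq0$, choose $s\ge s_0$ such that $|x|^2=s^{3/2}e^{-s}$, and take $\theta=e^{-s}$. Then $|z|^2=\sqrt s$ and $\theta|z|^2=|x|^2/s$. Multiplying \eqref{final} by $|z|^2$, we obtain
\[
\left|\frac{|x|^2}s\,u^*(x)-\frac{8\sqrt s}{8+\sqrt s}\right|\le Cs^{-1/4}.
\]
As $x\to0$, we have $s\to\infty$ and $2|\log|x||=s-\frac32\log s\sim s$. Hence
\[
u^*(x)\sim\frac{8s}{|x|^2}\sim\frac{16\,|\log|x||}{|x|^2}.
\]
This is (iv), and Theorem \ref{thm} is proved. $\blacksquare$

\end{document}
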